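# False theta functions are linearly independent over the modular functions modulo p

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, modulo any prime, partial theta series satisfy no linear relations with modular coefficients other than those among genuine theta series. Hence a Ramanujan-type congruence for a mixed false modular form holds only if it holds term by term. We deduce a classification of all such congruences for unimodal sequences (corners): there are none for any modulus greater than 2. We also answer a question of Andrews and El Bachraoui for all prime moduli, and settle a problem of Banerjee and Ghosh Dastidar.

## 1. Introduction

Put $\mathbf e(x)=e^{2\pi ix}$ and $q=\mathbf e(\tau)$. A series $\sum c(z)q^z\in\mathbb Z((q))$ *vanishes modulo $M$ on $B+A\mathbb Z$* if $M\mid c(z)$ for all $z\equiv B\pmod A$. Such a statement is called a Ramanujan-type congruence.

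### Previous results

For modular and mock modular forms there is a general theory of these congruences. Ono [On], Treneer [Tr] and Bringmann–Ono [BO] showed that they are abundant. Radu [Rad] showed that the partition function has none modulo 2 or 3, Ahlgren–Kim [AK] extended his method to mock theta functions, and Raum [Rau] proved structure theorems.

These methods do not apply to products of modular forms and false theta functions. The basic example is the generating function for unimodal sequences, or corners:
$$\sum_{n\ge0}\mathrm u(n)q^n=\frac1{(q;q)_\infty^2}\sum_{n\ge0}(-1)^nq^{n(n+1)/2}.$$
The modular completion of Bringmann–Nazaroglu [BN] is analytic and provides no $q$-expansion principle modulo $p$. The known arithmetic results are explicit congruences with small moduli:

- Kim and Lovejoy [KL] found a congruence for a rank moment.
- Andrews and El Bachraoui [AB] determine the parity of $\mathrm u(n)$, and give congruences modulo 2 and 3 for their three-dimensional corner numbers $c_{3,o}(n)$. They ask which congruences arise from cancellation rather than from support exclusion.
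- Banerjee and Ghosh Dastidar [BG] give congruences modulo 2 and 4 for the number $\mathrm{ou}(n)$ of odd unimodal sequences [BL]. They ask for those modulo $2^\alpha$ with $\alpha\ge3$, if any exist.

As far as I know, it was not known for a single odd prime $p$ whether $\mathrm u(n)$ has a congruence modulo $p$.

### New results

Fix any prime $p$ and a valuation ring $\mathcal O\subset\overline{\mathbb Q}$ above $p$, with residue field $k=\overline{\mathbb F}_p$. Let $\mathcal K$ be the field of quotients $\bar f/\bar g$, where $f,g$ are modular forms of equal integral weight on any congruence subgroup, with coefficients in $\mathcal O$, and $\bar g\neq0$. It is a field of Puiseux series over $k$.

For $D\in\mathbb Q_{>0}$ and periodic $\phi:\mathbb Z\to k$, put
$$\Psi(\phi,D)=\sum_{m\ge1}\phi(m)q^{Dm^2}.$$
Let $\mathcal P$ be the $k$-span of $1$ and all these series. Let $\mathcal P^+$ be the span of $1$ and those with $\phi$ even, that is, $\phi(-m)=\phi(m)$. Theta series lie in $\mathcal P^+$, while false theta series have $\phi$ odd.

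**Theorem A.** *Let $f_1,\dots,f_n\in\mathcal K$ be linearly independent over $k$, and let $\psi_1,\dots,\psi_n\in\mathcal P$. If $\sum f_a\psi_a=0$, then every $\psi_a$ lies in $\mathcal P^+$.*

Equivalently, elements of $\mathcal P$ that are $k$-independent modulo $\mathcal P^+$ are $\mathcal K$-independent modulo $\mathcal K\mathcal P^+$.

**Theorem B.** *Let $g_0,g_1,\dots,g_s\in\mathbb Z((q))$ be weakly holomorphic modular forms on congruence subgroups, with $g_1,\dots,g_s$ of weight $w\in\frac12\mathbb Z$ and $g_0$ of weight $w+\frac12$. Let $(D_i,a_i)\in\mathbb Z_{>0}\times\mathbb Z/L$ be distinct pairs. Assume for all $i,i'$, possibly equal, that either $D_i/D_{i'}$ is not a square, or $D_i=D_{i'}$ and $a_i\ne-a_{i'}$. Then*
$$F=g_0+\sum_{i=1}^s\ \sum_{m>0,\ m\equiv a_i\,(L)}g_i\,q^{D_im^2}$$
*vanishes modulo $M$ on $B+A\mathbb Z$ if and only if $g_0$ and every single term $g_iq^{D_im^2}$ do.*

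The hypothesis on the pairs is a normalization: genuine theta series have been absorbed into $g_0$.

Following [AB], let $\mathcal R_A$ be the set of residues modulo $A$ of the numbers $\binom{2a+2}2+\binom{b+1}2$, and let $\mathcal S_A$ be the set of residues of the numbers $b(b+1)$, where $a,b\ge0$.

**Theorem C.** *Let $0\le B<A$ and $M\ge2$.*

1. *$\mathrm u(An+B)\equiv0\pmod M$ for all $n\ge 0$ if and only if $M=2$ and the progression contains no generalized pentagonal number.*
2. *If $\mathrm{ou}(An+B)\equiv0\pmod M$ for all $n\ge 0$, then $M\in\{2,4\}$.*
3. *For $p$ prime, $c_{3,o}(An+B)\equiv0\pmod p$ for all $n\ge 0$ if and only if either $p=2$ and $B\notin\mathcal R_A$, or $p=3$, $3\mid A$, $B\equiv2\pmod 3$ and $B\notin\mathcal S_A$.*

Thus the progressions sought in [BG] do not exist, and [AB, Theorem 7.1] lists all congruences of $c_{3,o}$ modulo primes.

### Outline

We regard a relation as a linear equation and bound the dimension of its space of solutions supported on squares modulo $R$ (§3). This forces the Hecke translates of $\psi_1$ at two primes to span a finite-dimensional space over the modular functions (§§4–5). Bounding poles shows that a nonzero polynomial in two Hecke operators kills $\psi_1$ times a theta series (§6). This contradicts the equidistribution of Gaussian primes in sectors (§7).

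## 2. Preliminaries

For a series $f$ with integer exponents and a class $t$ modulo $A$, let $f[t]$ be the part of $f$ with exponents in that class. If $f$ is modular on $\Gamma_1(N)$, then $f[t]$ is modular on $\Gamma_1(NA^2)$. We use three facts about forms of integral weight with coefficients in $\mathcal O$.

**(F1)** (Deligne–Rapoport [DR, VII.3.12]; see [Rad].) Let $f$ be weakly holomorphic on $\Gamma(N)$, with $p^m\,\|\,N$, and let $\gamma\in\Gamma_0(p^m)$. Then $f|\gamma$ has coefficients in $\mathcal O$, and it reduces to zero exactly when $f$ does.

**(F2)** (Sturm [St].) A nonzero reduction of a form in $M_w(\Gamma_1(N))$ has order at most $wN^2/12$.

**(F3)** Let $f$ be modular on $\Gamma_1(N)$, and let $\gamma\in SL_2(\mathbb Z)$ satisfy $\gamma\equiv\mathrm{diag}(x^{-1},x)\pmod{NA^2}$. Then $f[x^2t]\,|\gamma=(f|\gamma)[t]$.

Fact (F3) follows from $\left(\begin{smallmatrix}1&b/A\\0&1\end{smallmatrix}\right)\gamma\in\Gamma_1(N)\,\gamma\left(\begin{smallmatrix}1&x^2b/A\\0&1\end{smallmatrix}\right)$. Combining it with (F1) is an idea of Radu.

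**Lemma 2.1.** *If Theorem A is false, then there are an integer $N$ and a relation $\sum f_a\psi_a=0$ such that:*

- *the $f_a$ are $k$-independent reductions of forms in one space $M_\kappa(\Gamma_1(N))$;*
- *each $\psi_a$ is a combination of $1$ and series $\Psi(\phi',D')$, with $D'$ a divisor of $N$ and $\phi'$ of period $N$;*
- *$\psi_1=\Psi(\phi,D)$, where $\phi$ is supported on $2\mathbb Z$ and is not an even function, and $576Dp\mid N$.*

*Proof.* Say that $\psi$ *occurs* if it is a $k$-combination of the $\psi_a$ in some relation as in Theorem A. If $\psi\ne0$, a change of basis makes it $\psi_1$. The occurring series form a vector space, since we may add one relation to a high power of the modular invariant $j$ times another.

Let $\psi\notin\mathcal P^+$ occur. After clearing denominators and replacing $q$ by a power, all exponents are integers and the $f_a$ are forms on some $\Gamma_1(N)$. Write $\psi=c+\sum\Psi(\phi_{D'},D')$ with integers $D'$ in distinct square classes. Some $\phi_D$ is not even.

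Choose $A>1$, a product of large primes, such that for each $D'\ne D$ the number $DD'$ is a nonresidue modulo one of them. The twists $\psi(\tau+b/A)$ occur, so $\psi[D\bmod A]$ occurs. This series is $\Psi(\phi,D)$, where $\phi$ is $\phi_D$ restricted to $m^2\equiv1\pmod A$. By the Chinese remainder theorem $\phi$ is not even.

Finally replace $q$ by $q^4$, write $4Dm^2=D(2m)^2$, and enlarge $N$. ∎

Until the end of §7 we fix such a relation and seek a contradiction. Implied constants may depend on the relation.

Call a positive integer *admissible* if all its prime factors are $\equiv1\pmod N$. An admissible integer equals $1$ in $k$, and every divisor of $N$ is a square modulo it. The letters $R$ and $r$, with or without subscripts, denote admissible integers and admissible primes. Write $\mathrm{Sq}_R$ for the set of all squares in $\mathbb Z/R$.

## 3. Solutions supported on squares

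Let $\mathbb F$ be a finite field containing the coefficients of the $f_a$. A *solution* is a vector $y\in\mathbb F((q))^n$ with $\sum f_ay_a=0$. Its *exponents* are those occurring in some $y_a$, and its *order* is the least of them.

For $\mathcal A\subset\mathbb Z/R$, let $\mathrm{Sol}(\mathcal A)$ be the $\mathbb F((q^R))$-space of solutions with all exponents in $\mathcal A$. Its dimension is the corank of the system
$$\sum_a\sum_{s\in\mathcal A}f_a[t-s]\,y_a[s]=0\qquad(t\in\mathbb Z/R),\tag{3.1}$$
because multiplying rows and columns by powers of $q$ puts the matrix over $\mathbb F((q^R))$.

**Lemma 3.1.** (a) *$\dim\mathrm{Sol}(x^2\mathcal A+t)=\dim\mathrm{Sol}(\mathcal A)$ for every unit $x$ and every $t$.*

(b) *Let $R$ be large and let $y$ be a solution of order $0$. If its exponents below $R^6$ lie in $\mathcal A$, then $\mathrm{Sol}(\mathcal A)\ne0$.*

*Proof.* The minors of (3.1) are reductions of forms of weight at most $\kappa R$ on $\Gamma_1(NR^2)$.

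(a) Translation is multiplication by $q^t$. For dilation take $x\equiv1\pmod N$ and apply (F3) and (F1) to the minors.

(b) Otherwise (3.1) has full column rank, and by (F2) some maximal minor has order $O(R^5)$. The truncation of $y$ satisfies (3.1) modulo $q^{R^6}$. This contradicts Cramer's rule. ∎

**Lemma 3.2.** *A solution of order $0$ has infinitely many exponents $0=h_0<h_1<\cdots$, and $h_i\ll i^{12}$ uniformly.*

*Proof.* Nonzero $k$-combinations of the $f_a$ have order at most some $C_0$. Hence $h_1$ exists and $h_1\le C_0$.

Let $r>C_0$ and $\mathcal A\subset\mathbb Z/r$, with $\mathrm{Sol}(\mathcal A)\ne0$. By Lemma 3.1(a), every dilate $x^2\mathcal A$ contains two elements with difference in $[1,C_0]$. So $(r-1)/2\le C_0|\mathcal A|^2$.

Given $i\ge1$, choose a large $r\ll i^2$ with $(r-1)/2>C_0i^2$. By Lemma 3.1(b), more than $i$ exponents lie below $r^6$. ∎

A *shift* modulo $r$ of a set $H\subset\mathbb Z$ is a class $s$ with $s+H\subset\mathrm{Sq}_r$. A shift of a series means a shift of its set of exponents. The next proof uses Bourgain's approach to the arithmetic Kakeya problem [Bo].

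**Lemma 3.3.** *There is $\delta>0$ such that, for all large $r$ and all solutions $y$ of order $0$, the truncation $y\bmod q^{r^6}$ has at most $r^{1/2-\delta}$ shifts modulo $r$.*

*Proof.* Let $\mathcal A\subset\mathbb Z/r$ be the image of the exponents below $r^6$, and put $a=|\mathcal A|$. If $S$ is the set of shifts, the standard bilinear bound for the Legendre symbol gives
$$|S|(a-1)\le\sum_{s\in S,\,h\in\mathcal A}\Big(\frac{s+h}r\Big)\le\sqrt{r|S|a}.$$
So $|S|\le4r/a$, and it suffices to prove $a\gg r^{1/2+\delta'}$ for some $\delta'>0$.

By Lemma 3.1, $\mathrm{Sol}(z^{-1}\mathcal A)\ne0$ for every nonzero square $z$. By Lemma 3.2 and pigeonholing, there are bounded integers $0<h_1<h_2$ such that, for $\gg r$ values of $z$, the set $\mathcal A$ contains a triple $x_z,\ x_z+h_1z,\ x_z+h_2z$. Put
$$\alpha_z=(h_2-h_1)x_z,\qquad \beta_z=h_1(x_z+h_2z).$$
The pairs $(\alpha_z,\beta_z)$ are the edges of a bipartite graph between two dilates of $\mathcal A$. All sums $\alpha_z+\beta_z$ lie in the dilate of $\mathcal A$ by $h_2$. The numbers
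$$(h_2-h_1)\beta_z-h_1\alpha_z=h_1h_2(h_2-h_1)z\tag{3.2}$$
are distinct. Let the number of edges be $a^2/\Lambda$, and let $\lesssim$ hide factors $(2\Lambda)^{O(1)}$.

Delete the left vertices of degree less than $a/2\Lambda$. At least half the edges remain. The Balog–Szemerédi–Gowers theorem and the Plünnecke–Ruzsa inequalities [TV, Theorem 2.29 and §6.5] give a set $\mathcal A'$ of remaining left vertices with $|\mathcal A'|\gtrsim a$, whose iterated sum and difference sets of bounded length have size $\lesssim a$.

There are $\gtrsim a^2$ edges leaving $\mathcal A'$. At least half of them end at vertices $\beta$ having a set $N_\beta\subset\mathcal A'$ of $\gtrsim a$ neighbours. The sets $\beta+N_\beta$ lie in one set of size $a$, so a maximal disjoint family of them has $\lesssim1$ members. Hence these $\beta$ lie in $\lesssim1$ translates of $\mathcal A'-\mathcal A'$.

On these edges (3.2) therefore takes $\lesssim a$ values. Thus $a^2\lesssim a$, so $\Lambda\gg a^c$ for some $c>0$. We conclude that $r\ll a^{2-c}$. ∎

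For large $X$, let $R_X$ be the product of the admissible primes in $[P,2P]$, where $P=(\log X)^3$. An *$X$-pattern* is the truncation modulo $q^X$ of a solution $y$ of order $0$ such that $q^sy\in\mathrm{Sol}(\mathrm{Sq}_{R_X})$ for some $s$.

**Lemma 3.4.** *For large $X$ there are at most $\exp\exp(\lambda^2)$ $X$-patterns, where $\lambda=\log\log X$.*

*Proof.* Let $Z$ be the set of orders of nonzero elements of $\mathrm{Sol}(\mathrm{Sq}_{R_X})$, and put $I=\lceil\log_2P\rceil$. By Lemma 3.2, for each $z\in Z$ there is an $I$-element set $H\subset[0,O(I^{12})]$ with $z+H\subset\mathrm{Sq}_{R_X}$. There are $\exp O(\lambda\log\lambda)$ possible sets $H$.

Fix $H$. By Weil's bound, the corresponding $z$ occupy at most $\nu$ classes modulo each $r\mid R_X$, where $\nu=2^{1-I}P+O(I\sqrt P)\ll I\sqrt P$. By the larger sieve [Ga], an interval of length $X$ contains at most
$$\frac{\log R_X}{\nu^{-1}\log R_X-\log X}\le2\nu$$
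of them, since $\log R_X\asymp P$. So such an interval contains at most $m=\exp O(\lambda\log\lambda)$ elements of $Z$.

For fixed $s$ modulo $R_X$, the truncations of the power series $y$ with $q^sy\in\mathrm{Sol}(\mathrm{Sq}_{R_X})$ therefore form an $\mathbb F$-space of dimension at most $nm$. Hence there are at most $R_X|\mathbb F|^{nm}$ patterns. ∎

**Proposition 3.5.** *For large $T$ there is a squarefree $R_0$, with all prime factors below $T$, such that*
$$\dim\mathrm{Sol}(\mathrm{Sq}_{R_0R})\le\exp(T^{o(1)})$$
*for every product $R$ of distinct admissible primes in $[T,2T]$.*

*Proof.* Put
$$X_1=(2T)^6,\quad \mu=\lceil\exp((\log\log X_1)^2)\rceil,\quad X_2=(R_{X_1}(2T)^\mu)^6,\quad R_0=\mathrm{lcm}(R_{X_1},R_{X_2}).$$
Then $\log\log X_2\sim(\log\log T)^2$. So $\mu$, $\log R_0$ and the prime factors of $R_0$ are all $T^{o(1)}$. By Lemma 3.4 there are at most $e^\mu$ $X_1$-patterns and at most $\exp(T^{o(1)})$ $X_2$-patterns.

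*Claim.* For distinct $r_1,\dots,r_\mu\in[T,2T]$ and nonzero classes $c_i$ modulo $r_i$,
$$\mathrm{Sol}\Big(\mathrm{Sq}_{R_{X_1}}\times\prod_i\big(\mathrm{Sq}_{r_i}\cap(\mathrm{Sq}_{r_i}+c_i)\big)\Big)=0.$$

Suppose not. By Lemma 3.1(a) the space stays nonzero when $(c_i)$ is replaced by any $(x_i^2c_i)$ with $x_i\neq0$. So for each such tuple there is an $X_1$-pattern for which every $x_i^2c_i$ is a difference of two shifts modulo $r_i$. Lemma 3.3 gives
$$\prod_i\frac{r_i-1}2\le e^\mu\prod_i r_i^{1-2\delta},$$
which is false for large $T$. This proves the claim.

Now let $q^sy\in\mathrm{Sol}(\mathrm{Sq}_{R_0R})$ with $y$ of order $0$. By the claim and Lemma 3.1, the $X_2$-pattern of $y$ has more than one shift modulo $r$ for fewer than $\mu$ primes $r\mid R$. So the pattern determines $s$ modulo $R$ up to $(2T)^\mu$ choices.

Hence the orders of nonzero elements of $\mathrm{Sol}(\mathrm{Sq}_{R_0R})$ occupy at most $\exp(T^{o(1)})$ classes modulo $R_0R$. The dimension is at most $n$ times this number. ∎

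## 4. A Hecke module

Let $\mathbb Z'$ be the ring of rationals with admissible denominator. Put $\Gamma=\Gamma_1(N)$ and
$$G=\Big\{\gamma\in SL_2(\mathbb Z'):\gamma\equiv\begin{pmatrix}1&*\\0&1\end{pmatrix}\pmod N\Big\},\qquad V=\Gamma\backslash G.$$
Rescaling the first column to a primitive integer vector shows that each coset $v\in V$ contains an upper triangular matrix with positive diagonal. We identify $v$ with the resulting map $\tau\mapsto t_v^2\tau+\beta_v$, where $t_v$ is a positive unit of $\mathbb Z'$ and $\beta_v\in\mathbb Z'/\mathbb Z$. Let $o$ be the trivial coset. For $f\in k((q))$ write $f(v)=f(t_v^2\tau+\beta_v)$.

Let $K_R\subset\mathcal K$ be the subfield coming from forms on $\Gamma\cap\Gamma(R)$, and put $K=\bigcup K_R$. The group $G$ acts on $K$ on the right: $\Gamma$ acts by (F1), and the triangular matrices act by substitution.

*The fixed field of $\Gamma\cap\Gamma(R)$ in $K$ is finite over $k(j)$.* Indeed, for $R\mid R'$ the residue degree inequality gives $[K_{R'}:k(j)]\le[SL_2(\mathbb Z):\Gamma\cap\Gamma(R')]$. By Igusa [Ig], $SL_2(\mathbb Z/R')/\pm1$ acts faithfully on the modular functions of level $R'$ in characteristic $p$. So the fixed field inside $K_{R'}$ has degree bounded independently of $R'$.

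Put
$$\vartheta=\eta(24D\tau)=\sum_{m\ge1}\chi_{12}(m)q^{Dm^2},\qquad\omega_v=\vartheta(v)/\vartheta\in K.$$
Since $\vartheta^2\in M_1(\Gamma)$, and $\vartheta^2|_1v$ reduces to $\vartheta(v)^2$, we have
$$\omega_v^\gamma=\pm\,\omega_{v\gamma}/\omega_{o\gamma}.\tag{4.1}$$

Let $\mathcal Q$ be the $K$-vector space with generators $e_a(v)$, for $1\le a\le n$ and $v\in V$, and the following relations:

- **(R1)** $\sum_a\dfrac{f_a(v)}{f_1(v)}\,e_a(v)=0$ for each $v$.
- **(R2)** $\sum_vc_v\omega_ve_a(v)=0$ for each $a$ and each finite relation $\sum_vc_v\vartheta(v)=0$ with $c_v\in k$.

By (4.1), $G$ permutes these relations up to scalars. So it acts on $\mathcal Q$ by $(\lambda e_a(v))^\gamma=\lambda^\gamma e_a(v\gamma)$.

Every element of $K$, $V$ or $\mathcal Q$ is fixed by some $\Gamma\cap\Gamma(R)$. By strong approximation the actions extend to the restricted product of the groups $SL_2(\mathbb Q_r)$. The set $V$ is then the restricted product of the sets of even vertices of their trees.

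In the tree at $r$, the odd vertex $r\tau$ has neighbours $r^2\tau$ and $\tau+b/r$, for $b$ modulo $r$. Its stabilizer permutes them doubly transitively.

**Lemma 4.1.** *The rule $\mathrm{ev}(e_a(v))=\psi_a(v)/\vartheta(v)$ defines a $K$-linear map from $\mathcal Q$ to Puiseux series.*

*Proof.* Relation (R1) is clearly respected. Given a relation as in (R2), define
$$\Xi(z)=\sum_{v:\ z/t_v^2\in\mathbb Z}c_v\,\mathbf e(\beta_vz/t_v^2)\qquad(z\in\mathbb Z').$$
This function is periodic modulo an admissible integer.

Let $\psi=\sum c(z)q^z$ be $\vartheta$ or one of the $\psi_a$. Then $c(m^2z)=c(z)$ for admissible $m$, and we extend $c$ to $\mathbb Z'$ by this rule. We obtain
$$\sum_vc_v\psi(v)=\sum_zc(z)\Xi(z)q^z.$$
Taking $\psi=\vartheta$ shows that $\Xi(Dx^2)=0$ for all $x\in\mathbb Z'$ prime to 6. Divisors of $N$ are squares modulo every admissible integer. So periodicity gives $\Xi(D'x^2)=0$ for all $D'\mid N$ and all $x\in\mathbb Z'$. Hence $\sum c_v\psi_a(v)=0$. ∎

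Relation (R2) says that $\iota_a(\vartheta(v))=\omega_ve_a(v)$ defines a $k$-linear map on the span of the $\vartheta(v)$. This span contains $\vartheta[s\bmod R]$, which is zero unless $s\in\mathrm{Sq}_R$.

For admissible $m$, take the Fourier transform in $b$ of (R1) at $v=m^2\tau+b/R$. This gives
$$\sum_a\sum_{s\bmod R}\frac{f_a[t-s](q^{m^2})}{f_1}\ \iota_a\big(\vartheta[m^2s\bmod m^2R]\big)=0\qquad(t\in\mathbb Z/R).\tag{4.2}$$
Let $U_d\sum c(z)q^z=\sum c(dz)q^z$. Apart from the factor $1/f_1$, the system (4.2) has the same matrix as the system saying that $U_{m^2}y$ is a solution.

**Proposition 4.2.** *Let $T,R_0,R$ be as in Proposition 3.5. If a nonzero $y\in\mathrm{Sol}(\mathrm{Sq}_{R_0R})$ has all its exponents prime to $R$, then $R$ has at most $T^{o(1)}$ prime factors.*

*Proof.* Let $V'$ consist of the vertices $m^2\tau+\beta$ with $m\mid R$ and $\beta\in\frac m{R_0R}\mathbb Z$. Define $\mathcal Q'$ like $\mathcal Q$, using only generators and relations supported on $V'$. For $r\mid R$, the stabilizer of the vertex $r\tau$ in $SL_2(\mathbb Q_r)$ preserves $V'$ and so acts on $\mathcal Q'$.

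For $v\in V'$, the series $\vartheta(v)$ is a $k$-combination of the $\vartheta[s\bmod R_0R]$. So the elements $\iota_a(\vartheta[s])$ span $\mathcal Q'$. By (4.2) with $m=1$,
$$\dim_K\mathcal Q'\le\dim\mathrm{Sol}(\mathrm{Sq}_{R_0R}).$$

Send $e_a(v)$ to $y_a(v)/\vartheta(v)$ when $m=1$, and to $0$ when $m>1$. This respects (R1). It also respects (R2): for $z$ prime to $R$, the value $\Xi(z)$ involves only the vertices with $m=1$, and it vanishes when $z\in\mathrm{Sq}_{R_0R}$. We obtain a $K$-linear map $\mathrm{ev}_y$ on $\mathcal Q'$.

Choose $a$ with $y_a\ne0$, and suppose that $\sum_{m\mid R}\lambda_me_a(m^2\tau)=0$ in $\mathcal Q'$. Given $m_0\mid R$, apply an element $\gamma$ that fixes $r\tau$ and interchanges $\tau$ and $r^2\tau$ at each $r\mid m_0$, and is trivial elsewhere. Then apply $\mathrm{ev}_y$. Only the term $\lambda_{m_0}^\gamma y_a/\vartheta$ survives, so $\lambda_{m_0}=0$.

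Thus $\dim\mathcal Q'$ is at least the number of divisors of $R$. Proposition 3.5 finishes the proof. ∎

## 5. Finite rank at two primes

Let $\mathcal X(R)$ be the $\mathbb F((q^R))$-space of those $y\in\mathrm{Sol}(\mathrm{Sq}_R)$ such that $U_{m^2}y$ is a solution whenever $m^2\mid R$. For a set $S$ of primes dividing $R$, let $\mathcal X_S(R)$ be the subspace whose exponents are prime to all $r\in S$. These sets shrink as $R$ becomes more divisible.

Call a finite set $S$ of admissible primes *bad* if $\mathcal X_S(R)\ne0$ for every $R$ divisible by its members. Call a prime $r$ bad if $\{r\}$ is bad.

**Proposition 5.1.** *At most $T^{o(1)}$ admissible primes in $[T,2T]$ are bad.*

*Proof.* Let $r_0$ be bad. By Proposition 4.2, no bad set contains all admissible primes in a large dyadic interval. Adding primes one at a time, we find a bad set $S\ni r_0$ and a prime $r_1$ such that $\mathcal X_{S\cup\{r_1\}}(R_1)=0$ for some $R_1$.

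Put $U=U_{r_1^2}$. A square modulo $r_1^2$ that is divisible by $r_1$ is zero. So for $R_1\mid R$, the map $U:\mathcal X_S(r_1^2R)\to\mathcal X_S(R)$ is injective. It is semilinear for an isomorphism of the scalar fields. Hence $\dim\mathcal X_S(r_1^{2i}R_1)$ is bounded in $i$.

*Step 1: limit solutions.* Let $\mathcal Y$ be the set of pairs $(y,s)$, with $y$ of order $0$ and $s\in\varprojlim\mathbb Z/R$, such that $q^sy\in\mathcal X_S(R)$ for all multiples $R$ of $R_1$. Here $s$ is read modulo $R$. Since $\mathbb F$ is finite and $S$ is bad, $\mathcal Y$ is nonempty by compactness. Define $\mathcal Y_1$ in the same way, using only the moduli $r_1^{2i}R_1$.

The set $\mathcal Y_1$ is finite. Indeed, vectors with distinct orders modulo $R$ are independent over $\mathbb F((q^R))$, so only finitely many $s$ occur. If $(y,s)$ and $(y',s)$ are distinct members and $y-y'$ has order $h$, then $(q^{-h}(y-y'),s+h)\in\mathcal Y_1$. So $h$ is bounded, and only finitely many $y$ occur.

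*Step 2: a rational shift.* Given $(y,s)$, let $h$ be the least exponent of $y$ with $r_1^2\mid s+h$. It exists because $U$ is injective. The map
$$(y,s)\longmapsto\big(U(q^{-h}y),\ (s+h)/r_1^2\big)$$
acts compatibly on $\mathcal Y$ and $\mathcal Y_1$. So some $(y,s)\in\mathcal Y$ has periodic image in $\mathcal Y_1$.

A full period fixes $y$ and sends $s$ to $(s+c)/t$, where $c\in\mathbb Z$ and $t>1$ is a power of $r_1$. Every later period has the same $c$ and $t$. Put $s^*=c/(t-1)$. Then for $r\nmid t(t-1)$, all the classes $s^*+t^{-i}(s-s^*)$ are shifts of $y$ modulo $r$.

If $r$ is large and $s\not\equiv s^*\pmod r$, Lemma 3.3 shows that $t$ has order at most $r^{1/2-\delta}$ modulo $r$. The primes up to $X$ with this property divide $\prod_{i\le X^{1/2-\delta}}(t^i-1)$, so there are $O(X^{1-2\delta})$ of them.

Hence, for every exponent $h$ of $y$, the number $s^*+h$ is a square modulo all admissible primes outside a set of density zero. By Chebotarev's theorem,
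$$s^*+h\ \text{ is a square in }\mathbb Q(\zeta_N)\text{ for every exponent }h\text{ of }y.\tag{5.1}$$

*Step 3: finitely many $y$ arise.* Consider all pairs $(y,s^*)$ satisfying (5.1), with $y$ a solution of order $0$ and $s^*\in\mathbb Q$. Each such $s^*$ is the abscissa of a $\mathbb Q(\zeta_N)$-point on the genus two curve
$$Y^2=(X+h_0)(X+h_1)\cdots(X+h_4).$$
By Lemma 3.2 only finitely many curves arise. By Faltings' theorem [Fa], there are finitely many $s^*$. The subtraction argument of Step 1 shows that there are finitely many $y$. This finite set does not depend on $r_0$.

*Step 4: counting.* We have attached to each bad $r_0$ a solution $y$ from a fixed finite set. This $y$ has a shift modulo every admissible prime. Modulo $r_0$, it has a shift that moves all its exponents to nonzero squares.

Fix $y$, and let $R$ be the product of the bad primes in $[T,2T]$ attached to it. By the Chinese remainder theorem, some $q^sy$ satisfies the hypothesis of Proposition 4.2. So $R$ has at most $T^{o(1)}$ prime factors. ∎

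From now on, let $r_1,r_2$ be two distinct admissible primes that are not bad. Put $G_*=SL_2(\mathbb Q_{r_1})\times SL_2(\mathbb Q_{r_2})$ and $V_*=oG_*$.

**Corollary 5.2.** *The $K$-span $W\subset\mathcal Q$ of the $e_1(v)$ with $v\in V_*$ is finite-dimensional.*

*Proof.* Let $Q(R)$ be the span of all $e_a(\tau+b/R)$, or equivalently of all $\iota_a(\vartheta[s\bmod R])$. Let $r\in\{r_1,r_2\}$, and let $\sigma_r\in G$ be $\tau\mapsto r^2\tau$. For all sufficiently divisible $R$ we have $\mathcal X_{\{r\}}(r^2R)=0$.

This says that, in the linear system defining $\mathcal X(r^2R)$, the columns indexed by classes $s$ prime to $r$ are independent. By (4.2), the elements $\iota_a(\vartheta[s])$ satisfy the same system. So those with $r\nmid s$ are $K$-combinations of those with $r\mid s$, and the latter span $Q(R)^{\sigma_r}$. Comparing dimensions gives
$$Q(r^2R)=Q(R)^{\sigma_r}=Q(R).$$
Therefore $Q(R)$ contains $e_1(\tau+\beta)$ for all $\beta\in\mathbb Z[1/r_1r_2]$, and it is stable under $\sigma_{r_1}^{\pm1}$ and $\sigma_{r_2}^{\pm1}$. So it contains $W$. ∎

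## 6. Bounding poles

Put $F=\psi_1\vartheta$. Let $T_r\sum c(z)q^z=\sum\big(c(rz)+c(z/r)\big)q^z$ be the formal Hecke operator of weight one.

**Proposition 6.1.** *There is a nonzero polynomial $\mathsf P\in k[X_1,X_2]$ with $\mathsf P(T_{r_1},T_{r_2})F=0$.*

*Proof.* For $v\in V_*$ put $z_v=\omega_ve_1(v)$. Let $|v|$ be the sum of its distances from $o$ in the two trees.

*A recurrence.* Fix a third admissible prime $\ell$. For each neighbour $o'$ of $o$ in the tree at $\ell$, choose $\gamma_1,\dots,\gamma_\ell\in SL_2(\mathbb Q_\ell)$ such that the $o\gamma_i$ are the other neighbours of $o'$. Then
$$z_v\in\sum_ik\,\omega_{o\gamma_i}\,z_v^{\gamma_i}\qquad(v\in V_*).\tag{6.1}$$
For $v=o$ and $o'=\ell\tau$, this is (R2) for the identity $\sum_b\vartheta(\tau+b/\ell)=\ell\,\vartheta(\ell^2\tau)$. Applying $SL_2(\mathbb Z_\ell)$ gives the other $o'$. Applying $G_*$, which commutes with the $\gamma_i$, and using (4.1) gives the other $v$.

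Choose a basis of $W$, and extend it to a basis of the sum of $W$ and all the $W^{\gamma_i}$. For a nontrivial real valuation $\nu$ of $K$, let $\mathrm{pol}(z,\nu)$ be the maximum of $-\nu$ on the coordinates of $z$. Let $\gamma\nu$ be the valuation $\lambda\mapsto\nu(\lambda^\gamma)$. By (6.1), for each choice of $o'$,
$$\mathrm{pol}(z_v,\nu)\le\max_i\mathrm{pol}(z_v,\gamma_i\nu)+C(\nu).\tag{6.2}$$
Here $C(\nu)\ge0$ is the largest pole order at $\nu$ of a fixed finite set of elements of $K$, independent of $v$.

These elements are algebraic over $k(j)$. So $C(\nu)\le C|\nu(j)|$ when $\nu(j)<0$, and otherwise $C(\nu)\le\nu(\mathsf d(j))$ for a fixed nonzero polynomial $\mathsf d$. Call $\nu$ *normalized* if it extends a normalized valuation of $k(j)$. There are three kinds of valuations to consider.

*Cusps.* Let $\rho(\nu)=-\nu(j)>0$. The $j$-invariants of the neighbours of a vertex are the roots of the $\ell$-th modular polynomial. By the Tate curve, one neighbour multiplies the pole order of $j$ by $\ell$ and the others divide it by $\ell$.

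Choose $o'$ of the second kind. Then $\rho(\gamma_i\nu)=\rho(\nu)/\ell^2$ for every $i$. The supremum $\Lambda_v$ of $\mathrm{pol}(z_v,\nu)/\rho(\nu)$ over all cusps is finite, and (6.2) gives $\Lambda_v\le\Lambda_v/\ell^2+C$. So $\Lambda_v\le2C$ for all $v$.

*Ordinary points.* Suppose that $j$ reduces at $\nu$ to an ordinary invariant. Let $d(\nu)$ be the absolute discriminant of its endomorphism ring. By Kohel [Ko, Proposition 23], at least $\ell-1$ of the $\ell+1$ isogenies of degree $\ell$ multiply the conductor by $\ell$. If $\ell$ divides the conductor, all but one do. So we can choose $o'$ with $d(\gamma_i\nu)=\ell^4d(\nu)$ for every $i$.

Let $d_0$ bound the discriminants of the ordinary roots of $\mathsf d$. If $d(\nu)>d_0$, iterating (6.2) gives $\mathrm{pol}(z_v,\nu)\le\mathrm{pol}(z_v,\nu')$ for valuations $\nu'$ with $d(\nu')$ arbitrarily large. The coordinates of $z_v$ have poles above only finitely many values of $j$. So $\mathrm{pol}(z_v,\nu)\le0$.

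Only finitely many values of $j$ have discriminant at most $d_0$. Above these, a bounded number of applications of (6.2) leads to the previous case. So $\mathrm{pol}(z_v,\nu)\le O(1)$ for normalized $\nu$.

*Supersingular points.* The Hasse invariant has $q$-expansion $1$. Hence $\bar\Delta^{1-p}=\mathsf h(j)$ for a polynomial $\mathsf h$ whose roots are the supersingular invariants. The quotient of discriminants attached to an isogeny of degree prime to $p$ is a unit away from the cusps [La, Ch. 12]. So the set of valuations with $\nu(\mathsf h(j))=1$ is stable under the group.

Every $v\in V_*$ has the form $o\delta_1\cdots\delta_{|v|/2}$, with the $\delta_i$ in a fixed finite subset of $G_*$. For $z\in W$ and these $\nu$, we have $\mathrm{pol}(z^{\delta_i},\nu)\le\mathrm{pol}(z,\delta_i\nu)+O(1)$. Therefore $\mathrm{pol}(e_1(v),\nu)\le O(1+|v|)$.

*The factors $\omega_v$.* Write $24D=p^eb$ with $p\nmid b$. Then
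$$\omega_v^{24}=\big(\Delta(b\,v\tau)/\Delta(b\tau)\big)^{p^e},$$
so $\omega_v$ is a unit away from the cusps. At a cusp, extended to the algebraic closure of $K$, the function $j(b\,v\tau)$ has a pole. Since $\bar\Delta^{1-p}=\mathsf h(j)$, the numerator then has positive valuation. So the pole order of $\omega_v$ at a normalized cusp is bounded independently of $v$.

Altogether, there is a finite set $\Sigma\subset\mathbb P^1(k)$ such that, for normalized $\nu$,
$$\mathrm{pol}(\omega_v^2e_1(v),\nu)\le\begin{cases}O(1+|v|)&\text{if $\nu$ lies above }\Sigma,\\0&\text{otherwise.}\end{cases}\tag{6.3}$$

*Conclusion.* For $0\le m_1,m_2\le m$, let $Z_{m_1,m_2}$ be the sum of $\omega_v^2e_1(v)$ over the $v\in V_*$ within distance $2m_i$ of $o$ in the tree at $r_i$, for $i=1,2$. By (4.1) this vector is $\Gamma$-invariant.

The basis of $W$ is fixed by some $\Gamma\cap\Gamma(R)$. So the coordinates of all the $Z_{m_1,m_2}$ lie in one finite extension of $k(j)$. By (6.3), they lie in a Riemann–Roch space of dimension $O(m)$. For large $m$, these $(m+1)^2$ vectors are therefore dependent over $k$.

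Finally,
$$\vartheta^2\,\mathrm{ev}(Z_{m_1,m_2})=\sum_vF(v)=T_{r_1^{2m_1}}T_{r_2^{2m_2}}F,$$
since the usual normalizing factors equal $1$ in $k$. The formal Hecke operator $T_{r^{2m}}$ is a monic polynomial of degree $2m$ in $T_r$. So the dependence gives the required $\mathsf P$. ∎

## 7. Proof of Theorem A

We show that no polynomial as in Proposition 6.1 exists.

For $\Phi:\mathbb Z[i]\to k$ put $F_\Phi=\sum_\alpha\Phi(\alpha)q^{D|\alpha|^2}$. Then $F=F_\Phi$, where $\Phi(x+iy)=\phi(x)\chi_{12}(y)$ for $x,y>0$, and $\Phi=0$ elsewhere.

An admissible prime splits as $r=\pi\bar\pi$, and $\Phi(r\alpha)=\Phi(\alpha)$. For any function with this invariance, inclusion–exclusion on divisibility by $\pi$ and $\bar\pi$ gives
$$T_rF_\Phi=F_{\Phi(\pi\,\cdot)}+F_{\Phi(\bar\pi\,\cdot)}.$$
Hence
$$\mathsf P(T_{r_1},T_{r_2})F=\sum_\beta c_\beta F_{\Phi(\beta\,\cdot)}.\tag{7.1}$$
Here $\beta$ runs over the products of $\pi_1,\bar\pi_1,\pi_2,\bar\pi_2$ not divisible by $r_1$ or $r_2$. The $c_\beta=c_{\bar\beta}$ are the coefficients of the nonzero Laurent polynomial $\mathsf P(X_1+X_1^{-1},X_2+X_2^{-1})$. By unique factorization, the arguments of distinct $\beta$ do not differ by a multiple of a right angle.

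Let $\alpha$ be a Gaussian prime of odd prime norm. The coefficient of $q^{D|\alpha|^2}$ in (7.1) is $\sum_\beta c_\beta\Phi^*(\beta\alpha)$, where
$$\Phi^*(\xi)=\sum_{\epsilon^4=1}\big(\Phi(\epsilon\xi)+\Phi(\epsilon\bar\xi)\big).$$
For $xy\ne0$ we have $\Phi^*(x+iy)=\phi(|x|)\chi_{12}(y)+\phi(|y|)\chi_{12}(x)$.

Fix $\beta_0$ with $c_{\beta_0}\ne0$, and $x_0\in2\mathbb Z$ with $\phi(x_0)\ne\phi(-x_0)$. Choose $y_0$ prime to 6 with $x_0^2+y_0^2$ prime to $N$.

By Hecke's theorem [He], each invertible class of $\mathbb Z[i]/N$ contains primes of prime norm in every open sector. So we can choose such primes $\alpha,\alpha'$ with
$$\beta_0\alpha\equiv\beta_0\alpha'\equiv x_0+iy_0\pmod N,$$
and with $\beta_0\alpha$ and $\beta_0\alpha'$ arbitrarily close in argument to the positive imaginary axis, on opposite sides of it.

For each of the finitely many other $\beta$ with $c_\beta\neq0$, the numbers $\beta\alpha$ and $\beta\alpha'$ then lie in the same open quadrant and the same class modulo $N$. So the coefficients of $q^{D|\alpha|^2}$ and $q^{D|\alpha'|^2}$ in (7.1) differ by
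$$\pm c_{\beta_0}\big(\phi(x_0)-\phi(-x_0)\big)\ne0.$$
This contradicts Proposition 6.1 and proves Theorem A. ∎

## 8. Congruences

### Proof of Theorem B

One direction is trivial. For the other we may assume $M=p^\alpha$. Sieving modulo $A$ gives
$$F[B]=g_0[B]+\sum_i\ \sum_{\substack{b\bmod LA\\ b\equiv a_i\,(L)}}g_i[B-D_ib^2]\,\psi_{i,b},\qquad\psi_{i,b}=\sum_{\substack{m>0\\ m\equiv b\,(LA)}}q^{D_im^2}.$$
By the hypothesis on the pairs, the reductions of the $\psi_{i,b}$ are $k$-independent modulo $\mathcal P^+$.

Suppose that the largest power $p^e$ dividing all the $g_i[B-D_ib^2]$ has $e<\alpha$. Then $p^e$ also divides $g_0[B]$. Divide the identity by $p^e\eta^{2w}$ and reduce modulo $p$.

The coefficients of the $\psi_{i,b}$ become elements of $\mathcal K$, not all zero. The term coming from $g_0$ lies in $\mathcal K\eta\subset\mathcal K\mathcal P^+$. This contradicts Theorem A.

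So $p^\alpha$ divides every $g_i[B-D_ib^2]$, and hence also $g_0[B]$. ∎

### Proof of Theorem C

Put $\Psi_D=\sum_{m\ge1}\chi_{-4}(m)q^{Dm^2}$. Let $\varphi$ be the odd function of period 6 with $\varphi(1)=\varphi(2)=1$. Ramanujan's identities, in the form given in [AB, §§4, 5, 11], read
$$\begin{aligned}
&(1)&\sum\mathrm u(n)q^{24n+1}&=g\Psi_3,& g&=\eta(24\tau)^{-2},\\
&(2)&\sum\mathrm{ou}(n)q^{12n+4}&=g\Psi_3-\sum_{m\ge1}\varphi(m)q^{4m^2},& g&=\eta(24\tau)^2/\eta(12\tau)^2,\\
&(3)&2\sum c_{3,o}(n)q^{8n+2}&=g\Psi_1-\Psi_2,& g&=\eta(16\tau)^3/\eta(8\tau)^3.
\end{aligned}$$
In the three cases let $d=24,12,8$ and $D=3,3,1$ respectively. Let $\beta$ be the exponent on the left for $n=B$. In case (3) put $M=2p$.

Each false theta series here is twice a sum of partial theta series, minus a theta series. So by Theorem B, a congruence implies that
$$2g\ \text{ vanishes modulo }M\text{ on }\beta-Dm^2+dA\mathbb Z\ \text{ for every odd }m.\tag{8.1}$$

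The case $M=2$ of part 1 is [AB, Proposition 4.3], and the sufficiency in part 3 is [AB, Theorem 7.1]. It remains to treat the following cases.

**Powers of 2.**

*Case (1), $M=4$.* Modulo 2 we have $g\equiv\eta(48\tau)^{-1}$, whose coefficient at $48n-2$ is the number of partitions of $n$. One of $m=1,3$ gives $\beta-3m^2\equiv-2\pmod{48}$. Then (8.1) makes the partition function even on a whole progression, contrary to [Rad].

*Case (2), $M=8$.* We have
$$g\equiv\eta(12\tau)^2=\sum_{x,y\ge1}\chi_{12}(xy)q^{(x^2+y^2)/2}\pmod4.$$
The coefficient on the right at any prime $\equiv1\pmod{12}$ is $\pm2$. Choose an odd $m$ with $\beta-3m^2$ prime to $12A$. This number is $\equiv1\pmod{12}$, so Dirichlet's theorem contradicts (8.1).

*Case (3), $p=2$.* We have $g\equiv\eta(8\tau)^3\equiv\sum_{x>0\text{ odd}}q^{x^2}\pmod2$. By (8.1), $8B+2$ is not a sum of two odd squares modulo $8A$. Hence $B\notin\mathcal R_A$.

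**Odd primes $p$.** We first show that (8.1) fails modulo $p$ if $\bar g$ has an exponent $\xi$ with the following property:

> $(*)$ For each prime $\ell\mid pd$, the equation $\beta=x^2\xi+Dm^2$ is solvable in $\mathbb Z_\ell$ with $x$ a unit, and with $m$ odd if $\ell=2$.

Let $A'$ be the part of $dA$ composed of primes dividing $pd$. By the Chinese remainder theorem there is an odd $m$ such that $\beta'=\beta-Dm^2$ is prime to $dA/A'$ and $\beta'\equiv x^2\xi\pmod{A'}$ for a unit $x$.

We use a theorem of Raum [Rau, Theorem D(2),(3)]. Suppose that a weakly holomorphic form of integral weight, with a character of level $N$, vanishes modulo an odd prime $p$ on a progression through $\beta'$. Then the primes not dividing $pN\beta'$ can be removed from the modulus of the progression, except possibly for the constant term.

The level of $g$ divides a power of $d$, and the constant term is irrelevant because $4\mid A'$ and $4\nmid\beta'$. So (8.1) would give $\bar g[x^2\xi\bmod A']=0$. Then $\bar g[\xi\bmod A']=0$ by (F1) and (F3), a contradiction.

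We now find $\xi$. At $\ell=2$, property $(*)$ holds if $\beta-\xi\equiv D\pmod8$. This is automatic in cases (1) and (3). In case (2) it means $\xi\equiv12B+1\pmod{24}$. At $\ell=3$, in cases (1) and (2), we have $\beta\equiv\xi\equiv1\pmod3$ and can take $m=0$.

*The prime $p=3$.* In case (1) take $\xi=-2$. In case (2) take $\xi=1$ or $13$, where the coefficients of $g$ are 1 and 2.

In case (3), $\xi=1$ works when $3\nmid\beta$. We may replace $B$ by any member of the progression. So a congruence forces $3\mid A$ and $B\equiv2\pmod3$. Theorem B, applied to the terms of $\Psi_2$, also forces $B\notin\mathcal S_A$.

*The prime $p=5$ in case (1).* Take $\xi=-2$. The form $3m^2-2x^2$ with $x$ a unit represents every class modulo 5, and hence all of $\mathbb Z_5$.

*All remaining cases with $p\ge5$.* Choose $m$ with $p\nmid\beta-Dm^2$. It suffices to show that the exponents of $\bar g'$ meet both nonzero square classes modulo $p$. Here $g'=g$ in cases (1) and (3). In case (2), $g'$ is either summand of the classical dissection
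$$g=\frac{\eta(96\tau)^5}{\eta(24\tau)^3\eta(192\tau)^2}+2\,\frac{\eta(48\tau)^2\eta(192\tau)^2}{\eta(24\tau)^3\eta(96\tau)}=(q+3q^{25}+\cdots)+(2q^{13}+6q^{37}+\cdots).$$

Let $\Theta=q\,d/dq$. In cases (2) and (3) put $h=\Theta g'$. This has weight 2, and it is $g'$ times a holomorphic form of weight 2 that is nonzero modulo $p$. In case (1), where $p\ge7$, put $h=\Theta^2g=4E_4(24\tau)\,g$, which has weight 3.

In every case $h$ has level prime to $p$, and it is an eta quotient times a nonzero holomorphic form of weight less than $p-1$. So $\bar h$ is not divisible by the Hasse invariant, and its filtration is its weight.

By Katz [Ka], $\Theta$ raises a filtration not divisible by $p$ by exactly $p+1$. This applies to weakly holomorphic forms after multiplication by a power of $\Delta^p$. So $\Theta^{(p-1)/2}\bar h$ has larger filtration than $\bar h$, and it cannot equal $\pm\bar h$.

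The exponents of $\bar h$ are prime to $p$, and $\Theta^{(p-1)/2}$ multiplies each coefficient by the Legendre symbol of its exponent. Hence both square classes occur. ∎
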